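\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\D{\partial}
\def\ep{\epsilon}
\def\oD{\mathrm{D}}
\def\oT{\mathrm{T}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\vj{{\bf j}}
\def\vA{{\bf A}}
\def\vE{{\bf E}}
\def\vB{{\bf B}}
\def\vu{{\bf u}}
\def\vL{{\bf L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Magnetic shear and the three-dimensional stability of a confined collisionless plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a neutral plasma column, governed by the relativistic Vlasov-Maxwell system and held away from perfectly conducting walls by a strong axial magnetic field. No symmetry is imposed on the perturbations, and the density may be large. We show that stability is decided by the magnetic shear, which is produced by a current along the core of the device. If this current exceeds a constant that is independent of the axial field, there is no growing mode, and nonlinear perturbations of size $\delta$ stay small and confined for a time $\delta^{-\alpha_0}$. If the current is small and the ions and electrons have different speed distributions, the column is unstable however strong the axial field is, although it has no axisymmetric growing mode.
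\end{abstract}

\section{Introduction}

When collisions are rare, the ions and electrons of a plasma obey the relativistic Vlasov-Maxwell system (RVM)
\begin{gather}
\D_t f^\pm+\hat v\cdot\nabla_x f^\pm\pm(\vE+\hat v\times\vB)\cdot\nabla_v f^\pm=0,\label{V}\\
\D_t\vE-\nabla\times\vB=-\vj,\quad \D_t\vB+\nabla\times\vE=0,\quad\nabla\cdot\vE=\rho,\quad\nabla\cdot\vB=0.\label{M}
\end{gather}
Here $x\in\Omega\subset\RR^3$ and $v\in\RR^3$. The two species have charges $q=\pm1$, masses $M_\pm>0$, energies $\gamma=\sqrt{M_\pm^2+|v|^2}$ and velocities $\hat v=v/\gamma$. We usually omit the label $\pm$ and write $\sum$ for the sum over species, so that $(\rho,\vj)=\sum q\int(1,\hat v)f\,dv$. The wall reflects particles specularly and is a perfect conductor: $\vE\times n=0$ and $\vB\cdot n=0$ on $\D\Omega$.

Nguyen and Strauss \cite{NS1} studied linear stability in the presence of such a wall, with magnetic confinement as the eventual goal. Their sharp criterion, like its extensions \cite{NS2,Zh}, concerns perturbations that share the symmetry of the equilibrium. A real plasma is under no such constraint. {\em In this paper we allow all perturbations, and ask when a magnetic field can hold a given plasma stably.}

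We use cylindrical coordinates $(r,\theta,z)$ and take $\Omega=\DD\times\RR$, where $\DD$ is the annulus $0<r_0<r<r_1$. The confining field is the vacuum field
$$\frac1\ep\,e_z+\frac Ir\,e_\theta,\qquad 0<\ep\ll1 .$$
It is maintained by currents in the walls, and $2\pi I$ is the current along the inner one. This device is known as a hard-core pinch. The field lines turn at the rate $d\theta/dz=\ep I/r^2$, which depends on $r$ exactly when $I\ne0$. This dependence is the {\it magnetic shear}.

\subsection{Equilibria}
By a {\it profile} we mean a pair of $C^\infty$ functions $F^\pm(e,s)\ge0$, defined for $e\ge M_\pm-\eta$ (with some small $\eta>0$) and $s\in\RR$, such that
\begin{gather}
F^\pm(e,s)=0\ \text{ unless }\ e\le e_1\text{ and }s_1\le s\le s_2,\quad\text{where } r_0^2<s_1<s_2<r_1^2,\label{P1}\\
F^\pm_e\le0,\qquad |F_s^\pm|\le C_0|F^\pm_e|,\label{P2}\\
\sum q\int F(\gamma,s)\,dv=0\quad\text{for all }s.\label{P3}
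\end{gather}
The distribution to be confined is $F(\gamma,r^2)$. Thus it avoids the walls, decreases with energy, and is neutral. The second inequality in \eqref{P2} bounds the diamagnetic drift and makes the edge of the plasma cold. Nothing is assumed to be small; see Section \ref{sec-ex} for examples.

The corresponding equilibrium has the fields
$$\vE^0=-\D_r\varphi^0e_r,\qquad\vB^0=\nabla\times\vA^0,\qquad \vA^0=\Big(\frac r{2\ep}+\psi^0\Big)e_\theta-I\log r\;e_z .$$
The quantities $e=\gamma+q\varphi^0$, $p=r(v_\theta+qA^0_\theta)$ and $p_z=v_z+qA^0_z$ are constant along particle paths. We set
\begin{equation}\label{mu}
\mu(e,p)=F(e,s),\qquad s=2q\ep p=r^2+2\ep r(qv_\theta+\psi^0).
\end{equation}
In the appendix we find radial functions $\varphi^0,\psi^0=O(\ep)$, smooth in $(r,\ep)$ and independent of $I$, for which $(\mu^\pm,\vE^0,\vB^0)$ is an exact steady solution of RVM. Note that $\mu_e=F_e$ and $\mu_p=2q\ep F_s$.

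We shall also consider the {\it solid cylinder}, which is the domain of \cite{NS1}. There $\DD$ is the disk $r<r_1$, $I=0$, and the restriction $s\ge s_1$ is dropped.

\subsection{Spaces and operators}
Fix a small $d_0>0$ and let $\Sigma=\{e<e_1+d_0,\ s_1-d_0<s<s_2+d_0\}$. For small $\ep$ this set is invariant under the particle flow, is bounded in $v$, and stays away from the wall. The flow is generated by
$$\oD=\hat v\cdot\nabla_x+q(\vE^0+\hat v\times\vB^0)\cdot\nabla_v ,$$
and $\oT=-i\oD$ is self-adjoint on $L^2(\Sigma)$. From now on $\vu=(f^\pm,\vE,\vB)$ denotes a perturbation. The linearized system consists of \eqref{M} and
\begin{equation}\label{lin}
(\D_t+\oD)f=-q(\vE+\hat v\times\vB)\cdot\nabla_v\mu .
\end{equation}
Outside $\Sigma$ the density $f$ is merely transported, with no growth in $L^2$. So we work in $\cX=L^2(\Sigma^+)\times L^2(\Sigma^-)\times L^2(\Omega)^6$. The Maxwell operator $\cM(\vE,\vB)=(\nabla\times\vB,-\nabla\times\vE)$ is skew-adjoint on $H_0(\mathrm{curl})\times H(\mathrm{curl})$. The generator $\vL$ of the linearized system is a bounded perturbation of $-\oD^+\oplus-\oD^-\oplus\cM$. The divergence constraints and the condition $\vB\cdot n=0$ are preserved by the evolution.

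A function or vector field belongs to the {\it mode} $(m,k)\in\mathbb Z\times\RR$ if, in cylindrical components, it depends on $(\theta,z)$ through the factor $e^{i(m\theta+kz)}$. Its norm $\|\cdot\|$ is then the $L^2$ norm over the cross-section. A {\it growing mode} is a nonzero solution of this kind, with finite norm, that is proportional to $e^{-i\omega t}$ with $\im\omega>0$.

\subsection{Main results}
We say that the two species have {\it different speed distributions} if
\begin{equation}\label{diff}
\sum q\int|\hat v|^{2l}F(\gamma,r^2)\,dv\ne0\quad\text{for some integer $l\ge1$ and some radius $r$.}
\end{equation}

\begin{theorem}\label{main}
Let $F^\pm$ be any profile. There are constants $\ep_0$, $I^*$ and $C$, depending only on the profile and on $\DD$, such that the following hold for $0<\ep\le\ep_0$.

(i) If $I^*\le|I|\le1/\ep$, there is no growing mode, for any $m$ and $k$. Moreover $\|e^{t\vL}\|_{\cX\to\cX}\le C(1+t)^4$ for $t\ge0$.

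(ii) Assume \eqref{diff} and let $m\ne0$. There are $\ep_*,I_*,c_0>0$ and $K\in\RR$ such that, whenever $\ep\le\ep_*$ and $|I|\le I_*$, there is a growing mode with wave numbers $(m,\ep K)$ and $\im\omega\ge c_0\ep$.

(iii) Whatever the value of $I$, there is no growing mode with $m=0$.

\noindent Parts (ii) and (iii) also hold in the solid cylinder.
\end{theorem}

So a fixed core current stabilizes the plasma in every strong axial field, while no increase of the axial field can replace that current. By (iii), symmetric perturbations do not detect the difference.

The second result concerns the nonlinear system. Let
$$\|\vu\|_5=\sum\|f\|_{H^5}+\sum_{l=0}^5\|\cM^l(\vE,\vB)\|_{L^2(\Omega)} .$$

\begin{theorem}\label{nonlin}
There is an absolute constant $\alpha_0>0$ with the following property. Take an equilibrium as in Theorem \ref{main}(i). Let the initial perturbation satisfy the constraints, with $\mu+f\ge0$ and with $f$ supported in $\{e\le e_1,\ s_1\le s\le s_2\}$. If $\delta=\|\vu(0)\|_5$ is sufficiently small, then RVM has a unique solution of this regularity for $0\le t\le\delta^{-\alpha_0}$. On this interval $\|\vu(t)\|_5\le\delta^{1/2}$, and all the particles remain in $\Sigma$.
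\end{theorem}

We do not treat the currents between $I_*$ and $I^*$, a torus, or nonlinear stability for infinite time. Since the profile is fixed before $\ep$, the Debye length may be much smaller than the device, but it is larger than the Larmor radius.

Guo \cite{Guo} proved nonlinear stability of some magnetic equilibria under symmetric perturbations. Sharp linear criteria under symmetry were found by Lin and Strauss \cite{LS1,LS3}, and were recast in Hamiltonian form by Lin \cite{Lin}. Nonlinear counterparts in $1\frac12$ dimensions are in \cite{LS2}. Confined columns were constructed by Weber \cite{We}, and their stability for the Vlasov-Poisson system in $2\frac12$ dimensions was studied in \cite{KW}. Confinement of symmetric solutions is proved in \cite{NNS,JSW}. Recently Holmer and Zhang \cite{HZ} proved spectral stability of several pinches in $z$-independent, axisymmetric or helical classes. These stability proofs rest on an energy principle. Without symmetry an inhomogeneous plasma typically has perturbations of negative energy \cite{MP}, so another method is needed.

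The mechanisms behind Theorem \ref{main} are familiar in physics, from reduced models. Drift waves in a straight field give the ``universal'' instability of \cite{GOS}. Stabilization by shear goes back to Suydam \cite{Su} for fluids and to \cite{KR,RM,An} for drift waves, although the latter can survive weak shear \cite{LAD}. Helander \cite{He} observed, for gyrokinetic pair plasmas, that a Debye length larger than the Larmor radius is stabilizing. Here we treat the full system, all wave numbers and frequencies at once, and general profiles.

Section 2 expresses $f$ in terms of the potentials and describes the particle paths. Section 3 proves stability. An energy identity, which extends the invariant used in \cite{LS1,NS1}, excludes all frequencies with $|\omega|\gg\ep|m|$. The remaining ones are excluded by an estimate on resonant particles that is uniform up to the real axis. This estimate, Proposition \ref{LAP}, is the heart of the paper. In Section 4 the instability is obtained from a collision of two real waves. Section 5 proves Theorem \ref{nonlin}, and Section 6 gives examples.

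\section{The linearized system}

Constants $C,c>0$ in Sections 2 and 3 do not depend on $\ep,I,m,k$ or $\omega$. We put $L=|m|+|k|$ and always assume $\im\omega>0$.

\subsection{The potentials}
Given $\vE\in H_0(\mathrm{curl})$ in the mode $(m,k)$, we use the Coulomb gauge
\begin{equation}\label{gauge}
\vE=-\nabla\phi+i\omega\vA,\qquad\phi\in H^1_0,\qquad\vA\perp\nabla H^1_0,
\end{equation}
and we set $N^2=\|\nabla\phi\|^2+|\omega|^2\|\vA\|^2+\|\nabla\times\vA\|^2$. Fix a compact interval in $(r_0,r_1)$ that contains all the radii used in subsection \ref{ss-traj}. On this interval define
$$U=(\phi,A_r,A_\theta,A_z),\qquad\|U\|_L=\|\D_rU\|_{L^2}+L\|U\|_{L^2}.$$

\begin{lemma}\label{lem-pot}
If $m=0$, then $\|A_\theta\|\le CN$. If $m\neq0$ and $\DD$ is the annulus, then
$$|m|(\|\phi\|+\|\vA\|)+\|U\|_L\le CN,\qquad\|U\|_\infty\le CL^{-1/2}\|U\|_L .$$
\end{lemma}
\begin{proof}
If $m=0$, then $\|(\nabla\times\vA)_z\|^2=\|\D_rA_\theta\|^2+\|A_\theta/r\|^2$. Let $m\ne0$. For a smooth field of compact support, $\tilde\vA=\vA-\nabla(rA_\theta/im)$ has no $\theta$ component. Hence $(\nabla\times\vA)_r=im\tilde A_z/r$ and $(\nabla\times\vA)_z=-im\tilde A_r/r$. By density, the distance from any $\vA\in H_0(\mathrm{curl})$ to $\nabla H^1_0$ is at most $r_1\|\nabla\times\vA\|/|m|$. In the gauge \eqref{gauge} this distance is $\|\vA\|$. Since $\nabla\cdot\vA=0$, a cutoff $\zeta(r)$ satisfies
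$$\|\nabla(\zeta\vA)\|^2=\|\nabla\times(\zeta\vA)\|^2+\|\nabla\cdot(\zeta\vA)\|^2\le CN^2.$$
The bounds on $\phi$ are immediate, and the last inequality is the one-dimensional Sobolev inequality.
\end{proof}

\subsection{Representation of the densities}
The following formula is standard; see \cite{LeS}, and \cite{LS1,NS1} for $m=0$. It holds in any gauge.

\begin{lemma}\label{lem-rep}
Let $\vE=-\nabla\phi+i\omega\vA$ and $\vB=\nabla\times\vA$ be square integrable, along with $\phi$ and $\vA$. The solution of \eqref{lin} with $\D_t=-i\omega$ is $f=f[\phi,\vA]$, where
\begin{equation}\label{rep}
qf[\phi,\vA]=\mu_e\phi+\mu_prA_\theta-(\omega\mu_e+m\mu_p)(\omega-\oT)^{-1}\chi,\qquad\chi=\phi-\hat v\cdot\vA .
\end{equation}
Its charge and current satisfy $\nabla\cdot\vj=i\omega\rho$.
\end{lemma}
\begin{proof}
By density we may take smooth potentials. We have $\nabla_v\mu=\mu_e\hat v+\mu_pre_\theta$ and
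$$\hat v\cdot\vE=-(\D_t+\oD)\phi+\D_t\chi,\qquad re_\theta\cdot(\vE+\hat v\times\vB)=-(\D_t+\oD)(rA_\theta)-im\chi .$$
Since $\mu_e$ and $\mu_p$ are constant on paths,
$$(\D_t+\oD)(qf-\mu_e\phi-\mu_prA_\theta)=i(\omega\mu_e+m\mu_p)\chi .$$
As $\D_t+\oD=-i(\omega-\oT)$, this gives \eqref{rep}. Integrating \eqref{lin} in $v$ gives the last assertion.
\end{proof}

\subsection{Particle trajectories}\label{ss-traj}
Here $\DD$ is the annulus and $\iota=\ep I$ satisfies $|\iota|\le1$. For fixed $(p,p_z)$, the pair $(r,v_r)$ moves according to the Hamiltonian $H=e$, while $\dot\theta=\D_pH$ and $\dot z=\D_{p_z}H$. We replace $(p,p_z)$ by $\xi=(R,u)$, where
$$p=qRA^0_\theta(R)+\iota u,\qquad p_z=qA^0_z(R)+u .$$
Thus $R$ is the radius of the guiding center. It is determined by
$$p-\iota p_z=\frac q\ep\Psi(R),\qquad\Psi(R)=\frac{R^2}2+\iota^2\log R+\ep R\psi^0(R).$$
We have $R\Psi'=R^2+\iota^2+O(\ep^2)$ and
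\begin{equation}\label{X}
m\D_p+k\D_{p_z}=\Big(k+\frac{\iota(m-\iota k)}{R\Psi'}\Big)\D_u+\frac{q\ep(m-\iota k)}{\Psi'}\D_R .
\end{equation}
On $\Sigma$ we can write $r=R+\ep y$ with $y$ and $u$ bounded, and then
\begin{equation}\label{vel}
v_\theta=\frac{\iota u-q\big(Ry+\frac12\ep y^2+r\psi^0(r)-R\psi^0(R)\big)}{r},\qquad v_z=u+\frac{q\iota}\ep\log\Big(1+\frac{\ep y}R\Big).
\end{equation}
Therefore $H$ is smooth in $(y,v_r,\xi,\ep,\iota)$, including at $\ep=0$, where
\begin{equation}\label{H0}
H=\sqrt{M^2+v_r^2+\beta^2(u^2+y^2)},\qquad\beta=\beta(R)=\sqrt{1+\iota^2/R^2}.
\end{equation}
Let $2\pi J$ be the area enclosed by a level curve of $H$ in the $(y,v_r)$ plane. Fix a large $J_1$ and two rectangles $Z'\Subset Z$ in the $\xi$ plane, symmetric in $u$ and with $R$ in a compact part of $(r_0,r_1)$. We choose them so that $(\xi,J)$ lies in the interior of $Z'\times(-\infty,J_1]$ on $\overline\Sigma$. Below, the symbol $O(\cdot)$ for a function of $(\xi,J)$ also bounds any fixed number of its derivatives.

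\begin{lemma}\label{lem-aa}
For small $\ep$ and $(\xi,J)\in Z\times[0,J_1]$ the level curves are closed, and they carry an angle $\alpha\in\RR/2\pi\mathbb Z$ with the following properties.

(i) $y$ and $v_r$ are smooth functions of $(\alpha,\sqrt J,\xi,\ep,\iota)$, and $H=\cH$ is a smooth function of $(J,\xi,\ep,\iota)$. Moreover $\dot\alpha=\cH_J/\ep$ and $dx\,dv=\Psi'(R)\,d\alpha\,dJ\,d\xi\,d\theta\,dz$.

(ii) The averages of $\dot\theta$ and $\dot z$ over $\alpha$ are $\D_p\cH$ and $\D_{p_z}\cH$.

(iii) $\cH=\Gamma+q\varphi^0(R)+O(\ep|\iota|+\ep^2)$, where $\Gamma=\sqrt{M^2+\beta^2u^2+2\beta J}$.
\end{lemma}
\begin{proof}
On a fixed ball $H$ is a small perturbation of \eqref{H0}. So it is strictly convex, with a nondegenerate minimum $H_{\min}$. In polar coordinates about the minimum, $\sqrt{H-H_{\min}}$ is the radius times a smooth positive function. Hence the curve $H=H_{\min}+\lambda^2$ depends smoothly on $\lambda$, even through $\lambda=0$. Its area is smooth and even in $\lambda$. By Whitney's theorem on even functions it is a smooth function of $\lambda^2$, and its derivative is positive. Let $\alpha$ be the normalized time along the curve. Since $dx\,dv=dr\,dv_r\,dp\,dp_z\,d\theta\,dz$, we get (i).

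Differentiating the area shows that the derivative of $\cH$ with respect to any parameter, at fixed $J$, is the average of the corresponding derivative of $H$. This gives (ii). The function $\cH-\Gamma-q\varphi^0(R)$ vanishes at $\ep=0$. At $\ep=\iota=0$ its $\ep$-derivative vanishes too, because by \eqref{vel} the $\ep$-derivative of $H-q\varphi^0(R)$ is then odd in $y$. This gives (iii).
\end{proof}

\section{Linear stability}

\subsection{Formal argument}
Let $\rho,\vj$ be the charge and current of $f[\phi,\vA]$, in the gauge \eqref{gauge}. The Maxwell equations force the two quantities
$$\cG_1=\|\nabla\phi\|^2-\langle\rho,\phi\rangle,\qquad\cG_2=\|\nabla\times\vA\|^2-\omega^2\|\vA\|^2-\langle\vj,\vA\rangle$$
to vanish. So the absence of growing modes will follow from the next estimate.

\begin{proposition}\label{coerc}
Let $\ep$ be small. If $m=0$, or if $I^*\le|I|\le1/\ep$ with $I^*$ large, then
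$$|\cG_1|+|\cG_2|\ge c\,\frac{\im\omega}{|\omega|}\,N^2 .$$
\end{proposition}

Here is the idea. The free energy enters \eqref{rep} through $m\mu_p=O(\ep m)$, so it can only drive waves with $|\omega|\lesssim\ep|m|$. A particle resonates with such a wave if $\omega\approx(k+\ep Im/R^2)\hat v_z$. For large $I$ only a fraction of about $1/I$ of the particles can do so. The difficulty is that this frequency has a saddle point as a function of $(R,u)$, so the response of the particles diverges logarithmically. We shall see that the divergent part is almost purely imaginary. The drift due to $\nabla|\vB^0|$ controls what remains of it.

\subsection{High frequencies}
\begin{lemma}\label{lem-high}
There is a constant $C_1$ such that Proposition \ref{coerc} holds for small $\ep$ and every $I$, provided that $|\omega|\ge C_1\ep|m|$.
\end{lemma}
\begin{proof}
Let $\langle\cdot,\cdot\rangle_\mu$ be the inner product with weight $|\mu_e|$, summed over species. Define $\omega_*=-m\mu_p/\mu_e$, with $\omega_*=0$ where $\mu_e=0$. It commutes with $\oT$, and $|\omega_*|\le2C_0\ep|m|$ by \eqref{P2}. Put
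$$a=\hat v\cdot\vA,\qquad g=(\omega-\oT)^{-1}\chi,\qquad h=\phi-(\omega-\omega_*)g .$$
Then $qf=\mu_eh+\mu_prA_\theta$ and $a-h=(\oT-\omega_*)g$. We use $\int\nabla_v\mu\,dv=0$ and the evenness of $\mu$ in $v_r$ and $v_z$ to get
$$\langle\rho,\phi\rangle=\langle a-h,\phi\rangle_\mu,\qquad\langle\vj,\vA\rangle=-\langle h,a\rangle_\mu+Q,\qquad Q=\sum\iint\mu_pr\hat v_\theta|A_\theta|^2 .$$
Substituting $\phi=h+(\omega-\omega_*)g$ gives
\begin{align*}
\omega\langle a-h,\phi\rangle_\mu+\bar\omega\langle h,a\rangle_\mu={}&\bar\omega\|h\|_\mu^2+2\re\big(\omega\langle a-h,h\rangle_\mu\big)\\
&+|\omega|^2\langle a-h,g\rangle_\mu-\omega\langle a-h,\omega_*g\rangle_\mu .
\end{align*}
The last two inner products are real, because $\oT$ is self-adjoint. Therefore
\begin{equation}\label{energy}
\frac{\im(\omega\cG_1-\bar\omega\cG_2)}{\im\omega}=N^2+\|h\|_\mu^2-Q+\langle a-h,\omega_*g\rangle_\mu .
\end{equation}
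By Lemma \ref{lem-pot}, $|Q|\le C\ep N^2$. The last term vanishes if $m=0$. Otherwise we write $\omega_*g=\omega_*(\phi-h)/(\omega-\omega_*)$, and Lemma \ref{lem-pot} bounds that term by $CC_1^{-1}(N^2+\|h\|_\mu^2)$ for large $C_1$. So the right side of \eqref{energy} is at least $N^2/2$.
\end{proof}

\subsection{Resonant particles}
Let $m\ne0$. By the reflection $z\mapsto-z$ we may assume that $1\le I\le1/\ep$, so that $\ep\le\iota\le1$. Put
$$\Lambda=|k|+\iota|m|,\qquad\sigma=\omega/\Lambda,\qquad\chi^\sharp=\phi+\hat v\cdot\vA .$$

\begin{proposition}\label{LAP}
Let $w$ be $F_e(e,s)$ or $F_s(e,s)$, and let
$$\mathcal R=\Lambda\iint w\,\overline{\chi^\sharp}\,(\omega-\oT)^{-1}\chi\;dv\,dx .$$
If $\ep$, $1/I$ and $|\sigma|$ are sufficiently small, then
$$|\re\mathcal R|\le C\|U\|_L^2,\qquad|\mathcal R|\le C\,|\log\im\sigma|\,\|U\|_L^2 .$$
\end{proposition}

We first diagonalize $\oT$. After the factor $e^{i(m\theta+kz)}$ is removed, $\oT$ acts as $-i\ep^{-1}\cH_J\D_\alpha+m\dot\theta+k\dot z$. Define $S$ by
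$$\ep^{-1}\cH_J\D_\alpha S=m\dot\theta+k\dot z-(m\D_p+k\D_{p_z})\cH,\qquad S|_{\alpha=0}=0 .$$
By Lemma \ref{lem-aa}, $S$ is periodic and $|S|+|\nabla_\xi S|\le C\ep L$. The functions $e^{in\alpha-iS}$, $n\in\mathbb Z$, are eigenfunctions of $\oT$. By \eqref{X} the eigenvalues are $\Lambda\Phi$, where
\begin{equation}\label{phase}
\Phi=\kappa(R)\cH_u+\Phi_1,\qquad\Phi_1=\nu\cH_J+\frac{q\ell}{I\Psi'}\cH_R,
\end{equation}
$$\nu=\frac n{\ep\Lambda},\qquad\ell=\frac{\iota(m-\iota k)}\Lambda,\qquad\kappa(R)=\frac k\Lambda+\frac\ell{R\Psi'(R)} .$$
Let $\chi_n$ and $\chi_n^\sharp$ be the Fourier coefficients of $e^{iS}\chi$ and $e^{iS}\chi^\sharp$ in $\alpha$. Then
\begin{equation}\label{sum}
\mathcal R=-4\pi^2\sum_n\int_0^{J_1}\!\!\int_Z\frac{b_n}{G}\,d\xi\,dJ,\qquad b_n=w\Psi'\chi_n\overline{\chi^\sharp_n},\quad G=\Phi-\sigma .
\end{equation}
The amplitudes $b_n$ are supported in $Z'$. We write $\nabla=\nabla_\xi$ in this subsection and set
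$$W=|\nabla\Phi|^2+|G| .$$

\begin{lemma}\label{lem-phase}
There is a constant $\nu_0$ such that the following hold when $\ep$, $1/I$ and $|\sigma|$ are small. If $|\nu|>\nu_0$, then $|G|\ge1$. If $|\nu|\le\nu_0$, then $\|\log G\|_{L^j(Z)}\le C_j$ for all $J$ and all $j<\infty$, and one of two cases occurs.

(A) $W\ge c$ on $Z'\times[0,J_1]$.

(B) For each $J$ the phase $\Phi$ has exactly one critical point $\xi_*=(R_*,u_*)$ in $Z$. It is a uniformly nondegenerate saddle, at a distance at least $c$ from $\D Z$, with $|u_*|\le C(|\nu|+\ep)$. The critical value $\Phi_*(J)$ satisfies
\begin{gather}
W\ge c\big(|\xi-\xi_*|^2+|\Phi_*-\sigma|\big),\label{Wlow}\\
\int_0^{J_1}|\Phi_*(J)-\sigma|^{-1/4}dJ\le C\ep^{-1/2}.\label{crit}
\end{gather}
\end{lemma}

\begin{proof}
The first claim holds because $\cH_J\ge c$. Let $|\nu|\le\nu_0$. We have $|\ell|\le1$ and $|k|/\Lambda+|\ell|\ge1/2$, and $|\kappa'|$ is comparable to $|\ell|$. Hence $|\kappa|+|\kappa'|\ge c$. {\it This is the effect of the shear.} Also $\beta'=-\iota^2/(R^3\beta)$ and $\iota^2/I=\ep\iota$. So Lemma \ref{lem-aa}(iii) gives
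\begin{equation}\label{Phi0}
\Phi_1=O(|\nu|+\ep\iota+\ep/I),\qquad\Phi=\Phi^0+O(\ep),\qquad\Phi^0=\frac{\kappa\beta^2u+\nu\beta}\Gamma .
\end{equation}
From the formula for $\Gamma\Phi^0$ we see that
\begin{equation}\label{nondeg}
|\Phi^0|+|\D_u\Phi^0|\ge c(|\kappa|+|\nu|).
\end{equation}
Where $\kappa$ and $\nu$ are both small, $\D_R\D_u\Phi^0$ is close to $\kappa'\Gamma_{uu}$, which is bounded away from zero. So $Z$ is covered by a bounded number of small sets, on each of which either $G$ or one of its first or second directional derivatives is bounded below. We use the elementary fact that, for a real function on an interval and $j=1,2$,
\begin{equation}\label{vdC}
|g^{(j)}|\ge\delta\quad\Longrightarrow\quad|\{|g|\le t\}|\le C(t/\delta)^{1/j}.
\end{equation}
It yields $|\{\xi:|G|\le t\}|\le Ct^{1/2}$, and hence the bounds on $\log G$.

Let $\nu_1>0$ be a small constant, fixed before $\ep$ and $\sigma$. If $|\nu|\ge\nu_1$, then \eqref{nondeg} gives (A). Suppose that $\kappa$ has no zero within a fixed small distance of the $R$-side of $Z'$. Then $|\kappa|\ge c$ on $Z'$, and (A) follows again.

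It remains to treat $|\nu|<\nu_1$ when $\kappa(R_1)=0$ for such a point $R_1$. Now $|\ell|$ and $|\kappa'|$ are bounded below. For $\nu=0$ we have $\Phi^0=\kappa\Gamma_u$. This function has a nondegenerate saddle at $(R_1,0)$, and $|\nabla\Phi^0|\ge c|\xi-(R_1,0)|$ on $Z$. By \eqref{Phi0} and the implicit function theorem, $\Phi$ has a unique critical point $\xi_*=(R_1,0)+O(|\nu|+\ep)$, and $|\nabla\Phi|\ge c|\xi-\xi_*|$. Together with $|\Phi-\Phi_*|\le C|\xi-\xi_*|^2$, this proves \eqref{Wlow}.

To prove \eqref{crit} we compute $\Phi_*$. The function $\kappa\cH_u$ has its saddle at $(R_1,u_1)$, where $u_1(J)=O(\ep)$ solves $\cH_u=0$. Its critical value is zero. Taylor expansion in the perturbation $\Phi_1$ gives
$$\Phi_*=\Phi_1(R_1,u_1,J)+O\big((|\nu|+\ep\iota+\ep/I)^2\big).$$
Set $\delta=|\nu|+\ep\iota$ and note that $(\ep/I)^2=\ep\iota/I^3$. Using Lemma \ref{lem-aa}(iii) in $\Phi_1$, we obtain
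$$\Phi_*=\text{const}+\frac{\nu\beta+c_1J}{\Gamma}+O\big((\nu_1+\ep+1/I)\,\delta\big),\qquad c_1=\frac{q\ell\beta'}{I\Psi'} .$$
The right side is evaluated at $(R_1,0)$, and the constant comes from $\D_r\varphi^0(R_1)$. The number $|c_1|$ is comparable to $\ep\iota$. Since $J=(\Gamma^2-M^2)/2\beta$, the main term equals $c_2\Gamma+c_3/\Gamma$, with $|c_2|+|c_3|$ comparable to $\delta$. Regard $\Phi_*$ as a function of $\Gamma$. Then $|\Phi_*'|+|\Phi_*''|\ge c\delta$, while its first three derivatives are $O(\delta)$. We apply \eqref{vdC} on a bounded number of subintervals and get $|\{J:|\Phi_*-\sigma|\le t\}|\le C(t/\delta)^{1/2}$. So the integral in \eqref{crit} is at most $C\delta^{-1/4}$. Finally $\delta\ge\ep^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LAP}]
We may assume that $U$ is smooth and $\|U\|_L=1$. At fixed $(\alpha,u,J)$ the map $R\mapsto r$ has derivative $1+O(\ep)$. So Parseval's identity and Lemma \ref{lem-pot} give
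\begin{equation}\label{amp}
\sum_n|\chi_n|^2\le\frac CL,\qquad\sup_{u,J}\sum_n\int|\nabla\chi_n|^2dR\le C,\qquad|\chi_0(\xi)-\chi_0(\xi')|\le C|\xi-\xi'|^{1/2}.
\end{equation}
For the last bound we used $|e^{iS(\xi)}-e^{iS(\xi')}|\le C(L|\xi-\xi'|)^{1/2}$. The same bounds hold for $\chi^\sharp$. In particular the terms of \eqref{sum} with $|\nu|>\nu_0$ have a bounded sum.

For the other terms we integrate by parts. Since $\im G$ is a negative constant, $|G|$ and $\log G$ are smooth. With $Y=\nabla\Phi/W$ we have
$$\frac1G=Y\cdot\nabla\log G+\frac{|G|}{GW},\qquad|Y|\le W^{-1/2},\qquad|\nabla\cdot Y|\le\frac CW .$$
Hence, for any $b$ supported in the interior of $Z$,
\begin{equation}\label{ibp}
\Big|\int_Z\frac bG\,d\xi\Big|\le C\int_Z\Big(\frac{|b|}W+\frac{|\nabla b|}{W^{1/2}}\Big)(1+|\log G|)\,d\xi .
\end{equation}

{\it The terms with $0<|\nu|\le\nu_0$.} There are at most $2\nu_0\ep\Lambda\le C\ep L$ of them. In case (B), \eqref{Wlow} gives $\int_ZW^{-5/4}d\xi\le C|\Phi_*-\sigma|^{-1/4}$. By \eqref{crit} and H\"older's inequality,
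$$\int_0^{J_1}\!\!\int_{Z'}W^{-1}(1+|\log G|)^2\,d\xi\,dJ\le C\ep^{-2/5}.$$
This also holds in case (A). The sum $V$ of these integrals over $n$ is at most $C\ep^{3/5}L$. By \eqref{amp}, \eqref{ibp} and the Cauchy-Schwarz inequality, these terms contribute at most $C(V/L+(V/L)^{1/2})\le C$.

{\it The term $n=0$.} In case (A) it is bounded, by \eqref{amp} and \eqref{ibp}. In case (B), take a fixed cutoff $\zeta$, supported in the interior of $Z$ and equal to one near every possible $\xi_*$. Write $b_0=b_0(\xi_*)\zeta+\tilde b$. By \eqref{amp},
$$|\tilde b|\le C|\xi-\xi_*|^{1/2},\qquad\sup_u\int|\nabla\tilde b|^2dR\le C .$$
Apply \eqref{ibp} to $\tilde b$, with $W\ge c|\xi-\xi_*|^2$. The first term is bounded, since $|\xi-\xi_*|^{-3/2}\in L^{5/4}(Z)$. In the second we use $W^{-1/2}\le C|R-R_*|^{-1/3}|u-u_*|^{-2/3}$. That term is then at most
$$C\Big(\int_Z\frac{|\nabla\tilde b|^2}{|u-u_*|^{2/3}}\Big)^{1/2}\Big(\int_Z\frac{(1+|\log G|)^2}{|R-R_*|^{2/3}|u-u_*|^{2/3}}\Big)^{1/2}\le C .$$

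For the piece with $\zeta$ we use stationary phase \cite[Theorem 7.7.5]{Ho}. The Hessian of a saddle has signature zero. Thus, for $t\ge1$,
$$\int_Z\zeta e^{-it\Phi}d\xi=c_*t^{-1}e^{-it\Phi_*}+O(t^{-2}),$$
where $c_*=2\pi|\det\nabla^2\Phi(\xi_*)|^{-1/2}$ is {\it real}. It follows that
$$\int_Z\frac\zeta G\,d\xi=i\int_0^\infty e^{it\sigma}\int_Z\zeta e^{-it\Phi}d\xi\,dt=-ic_*\log|\sigma-\Phi_*|+O(1).$$
Altogether,
\begin{equation}\label{logterm}
\mathcal R=4\pi^2i\int_0^{J_1}c_*\,b_0(\xi_*)\log|\sigma-\Phi_*|\,dJ+O(1),
\end{equation}
where the integral is absent in case (A). This proves the bound on $|\mathcal R|$.

Only $\im b_0(\xi_*)$ contributes to the real part of the integral term in \eqref{logterm}. Let $\phi_0$ and $a_0$ be the averages of $e^{iS}\phi$ and $e^{iS}\hat v\cdot\vA$ over $\alpha$. Then $\im(\chi_0\overline{\chi_0^\sharp})=2\im(\phi_0\bar a_0)$. By \eqref{vel} and \eqref{H0}, the cylindrical components of $\hat v$ have zero average when $\ep=u=0$. Since $u_*=O(\ep)$, their averages at $\xi_*$ are $O(\ep)$. Moreover $|S|\le C\ep L$ and $|U(r)-U(R)|\le C\ep^{1/2}$. Hence
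$$|a_0(\xi_*)|\le C(\ep L\|U\|_\infty+\ep^{1/2}),\qquad|\im b_0(\xi_*)|\le C\|U\|_\infty|a_0(\xi_*)|\le C\ep^{1/2}.$$
On the other hand, $|\log t|\le Ct^{-1/8}$ for bounded $t>0$. So \eqref{crit} gives $\int\big|\log|\sigma-\Phi_*|\big|\,dJ\le C\ep^{-1/4}$. Therefore $\re\mathcal R$ is bounded.
\end{proof}

\subsection{Low frequencies}
\begin{proof}[Proof of Proposition \ref{coerc}]
By Lemma \ref{lem-high} we may assume $m\neq0$ and $|\omega|\le C_1\ep|m|$. Since $\ep|m|\le\Lambda/I$, we have $|\sigma|\le C_1/I$. So Proposition \ref{LAP} applies if $I^*$ is large. Lemma \ref{lem-pot} gives $|\omega|\|\vA\|\le C\ep N$. Also $\mu_p$ and $\int\mu_e\hat v\,dv=-\int\mu_pre_\theta\,dv$ are $O(\ep)$. We insert \eqref{rep} into $\langle\rho,\phi\rangle+\langle\vj,\vA\rangle=\sum\iint qf\,\overline{\chi^\sharp}$ and obtain
$$\re(\cG_1+\cG_2)\ge(1-C\ep)N^2+\|\phi\|_\mu^2+\sum\re\Big(\sigma\mathcal R[F_e]+\frac{2q\ep m}\Lambda\mathcal R[F_s]\Big).$$
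Here $\mathcal R[w]$ indicates the choice of weight. By Proposition \ref{LAP} and Lemma \ref{lem-pot}, the last sum is at most
$$C\big(|\sigma|+\im\sigma\,|\log\im\sigma|+1/I\big)N^2\le CI^{-1/2}N^2$$
in absolute value. Thus $\re(\cG_1+\cG_2)\ge N^2/2$.
\end{proof}

\subsection{Proof of stability}
We prove parts (i) and (iii) of Theorem \ref{main}. Work in a mode for which Proposition \ref{coerc} holds. Let $(-i\omega-\vL)\vu=\vu_0=(f_0,\vE_0,\vB_0)$, and put $\tau=\min(1,\im\omega)$. Write $\vE$ as in \eqref{gauge}. Then $\vB=\nabla\times\vA+i\vB_0/\omega$ and $f=f[\phi,\vA]+f_1$, where
$$(-i\omega+\oD)f_1=f_0-q\Big(\hat v\times\frac{i\vB_0}\omega\Big)\cdot\nabla_v\mu,\qquad\|f_1\|\le C\tau^{-2}\|\vu_0\|.$$
Let $\vj_1$ be the current of $f_1$. We test Amp\`ere's law with $\nabla\phi$ and with $\vA$, and use $\nabla\cdot\vj=i\omega\rho$. This gives
$$i\omega\cG_1=\langle\vE_0-\vj_1,\nabla\phi\rangle,\qquad-\cG_2=\langle\vE_0-\vj_1,\vA\rangle+\frac i\omega\langle\vB_0,\nabla\times\vA\rangle .$$
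So $|\cG_1|+|\cG_2|\le C\tau^{-2}\|\vu_0\|N/|\omega|$, and Proposition \ref{coerc} yields $N\le C\tau^{-3}\|\vu_0\|$. By \eqref{lin}, $\|f[\phi,\vA]\|\le CN/\tau$. Therefore
\begin{equation}\label{res}
\|\vu\|\le C\tau^{-4}\|(-i\omega-\vL)\vu\| .
\end{equation}
This excludes growing modes.

The resolvent $(\lambda-\vL)^{-1}$ exists in each mode for large $\re\lambda$. By \eqref{res} it cannot blow up in $\re\lambda>0$, so it exists in that whole half-plane. We finish with the usual Plancherel argument (compare \cite{Pr}). Let $\vu(t)=e^{t\vL}\vu(0)$ and $\zeta(t)=\min(t,1)$. The Laplace transform of $\zeta\vu$ is $(\lambda-\vL)^{-1}$ applied to that of $\zeta'\vu$. By \eqref{res} and the Paley-Wiener theorem,
$$\|e^{-\tau t}\zeta\vu\|_{L^2(0,\infty)}\le C\tau^{-4}\|\vu(0)\|,\qquad0<\tau\le1 .$$
For $t\ge2$ we have $\|\vu(t)\|\le C\|\vu\|_{L^2(t-1,t)}$, and we choose $\tau=1/t$. The resulting bound $C(1+t)^4$ is uniform in $(m,k)$. So it holds on $\cX$, by Fourier expansion in $\theta$ and $z$. \qed

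\section{Linear instability}
We now prove Theorem \ref{main}(ii), in the annulus or the disk. We fix $m\neq0$ and look for long, slow waves
$$k=\ep K,\qquad\omega=\ep Kc,\qquad K>0,\quad\im c>0 .$$
In this section $c$ denotes the phase velocity, and $\Delta$ is the Laplacian of $\DD$ in the angular mode $m$. We use the following standard fact twice.

\begin{lemma}\label{lem-persist}
Let $\mathcal K_j(c)$ be analytic families of compact operators on a connected open set, converging in norm and locally uniformly to $\mathcal K(c)$. Suppose that $1-\mathcal K$ is invertible at some point but not at $c_1$. Then for large $j$ there are points $c^{(j)}\to c_1$ at which $1-\mathcal K_j$ has a nontrivial kernel.
\end{lemma}
\begin{proof}
By the analytic Fredholm theorem, $1-\mathcal K$ is invertible on every small circle about $c_1$. So $(1-\mathcal K_j)^{-1}$ is uniformly bounded on such a circle for large $j$. If it existed inside the circle for infinitely many $j$, the maximum principle would bound it at $c_1$. Then $1-\mathcal K(c_1)$ would be invertible.
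\end{proof}

\subsection{The limit of a strong field}
Let $\mathcal J(c)$ be the map $(\phi,\vA)\mapsto(\rho,\vj)$ defined by \eqref{rep}, with the factor $e^{ikz}$ removed. It is analytic in $c$. Since $\omega\mu_e+m\mu_p=O(\ep)$, it is bounded on $L^2(\DD)$ uniformly in $\ep$ and locally uniformly in $c$.

\begin{lemma}\label{lem-limit}
As $(\ep,I)\to(0,0)$, the operator $\mathcal J(c)$ converges strongly to the operator $\mathcal J_0(c)$ that gives the charge and current of $f$, where
\begin{equation}\label{flimit}
qf=F_e\phi-\frac{cF_e+2qmF_s/K}{c-\hat v_z}(\phi-\hat v_zA_z),\qquad F=F(\gamma,r^2).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to take smooth potentials. Let $(x(t),v(t))$ be the path starting from a point of $\Sigma$. Then
$$\ep(\omega-\oT)^{-1}\chi=-i\int_0^\infty e^{iKc\tau}\chi\big(x(-\tau/\ep),v(-\tau/\ep)\big)\,d\tau .$$
The equations of motion give $\frac d{dt}(x_\perp+q\ep\,v\times e_z)=O(\ep(\ep+|I|))$, where $x_\perp=(x_1,x_2,0)$. The conservation of $e$ and $p_z$ shows that $\gamma$ and $v_z$ vary by $O(\ep+|I|)$. So for bounded $\tau$ the quantities $x_\perp$ and $\hat v_z$ converge uniformly to their initial values, and $k(z(-\tau/\ep)-z(0))\to-K\hat v_z\tau$. The bounded function $\hat v_\perp(-\tau/\ep)=-\ep\,dx_\perp/d\tau$ tends weakly to zero in $\tau$. Hence
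$$\ep(\omega-\oT)^{-1}\chi\to\frac{\phi-\hat v_zA_z}{K(c-\hat v_z)}$$
pointwise and boundedly. Now use \eqref{rep}.
\end{proof}

Consider the limiting field equations $-\Delta(\phi,\vA)=\mathcal J_0(c)(\phi,\vA)$, with the boundary conditions
\begin{equation}\label{bc}
\phi=0,\qquad\vA\times n=0,\qquad\nabla_\perp\cdot\vA_\perp=0 .
\end{equation}
With these conditions $-\Delta$ is self-adjoint and has compact resolvent. It is positive, because the only possible harmonic field, $e_r/r$, has $m=0$.

The function \eqref{flimit} is even in $v_\perp$, so $\vj_\perp=0$ and $\vA_\perp=0$. Multiply \eqref{flimit} by $c-\hat v_z$, integrate, and sum over species. Using \eqref{P3} and parity, we get $j_z=c\rho$. Hence $A_z=c\phi$. Next we use
$$\frac{1-c\hat v_z}{c-\hat v_z}=c-\frac{c^2-1}{c-\hat v_z},$$
again with \eqref{P3} and parity. The limiting system becomes equivalent to the Dirichlet problem
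\begin{equation}\label{ode}
\mathcal N(c,K)\phi:=-\Delta\phi+(c^2-1)\Big(P_1-\frac{P_2}K\Big)\phi=0,
\end{equation}
where
$$P_1(r,c)=\sum\int\frac{|F_e|\,\hat v_z^2}{c^2-\hat v_z^2}\,dv,\qquad P_2(r,c)=\frac{2m}c\sum q\int\frac{F_s\,\hat v_z^2}{c^2-\hat v_z^2}\,dv .$$

\subsection{Collision of two waves}
\begin{lemma}\label{lem-fold}
Assume \eqref{diff}. After replacing $m$ by $-m$ if necessary, there are $K>0$ and $c_1$ with $\im c_1>0$ such that $\mathcal N(c_1,K)$ has a nontrivial kernel. Moreover $\mathcal N(\cdot,K)$ is invertible off a discrete set.
\end{lemma}
\begin{proof}
On the support of $F$ we have $|\hat v|\le\bar v<1$. So $\mathcal N$ is analytic for $c\notin[-\bar v,\bar v]$. For real $c>1$ it is self-adjoint, and $P_1\ge0$.

Suppose that $P_2$ vanished for all $r$ and all $c>1$. Expanding in $1/c$, and integrating in $s$ from the outer wall, we would get $\sum q\int\hat v_z^{2l}F\,dv=0$ for all $l\ge1$ and all $r$. As $F$ is isotropic, this contradicts \eqref{diff}. So we can choose the sign of $m$ to make $P_2$ positive somewhere.

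For $c>1$ define
$$K(c)=\sup_{\phi\in H^1_0\setminus\{0\}}\frac{(c^2-1)\int P_2|\phi|^2}{\|\nabla\phi\|^2+(c^2-1)\int P_1|\phi|^2}.$$
This function is continuous, and it is positive somewhere. It tends to zero as $c\to1$, because $P_2$ stays bounded. It also tends to zero as $c\to\infty$, because $P_2=O(c^{-3})$. Thus it attains a maximum $K^*>0$ at some $c^*\in(1,\infty)$. The operator $\mathcal N(c^*,K^*)$ has a nontrivial kernel, whereas $\mathcal N(c,K^*)$ is invertible for $c$ near $1$.

Apply Lemma \ref{lem-persist} to $\mathcal N(c,K)(-\Delta)^{-1}$ as $K\downarrow K^*$. For $K$ slightly larger than $K^*$, we find $c_1$ near $c^*$ at which $\mathcal N(c_1,K)$ has a kernel. But $\mathcal N(c,K)$ is positive definite for every real $c>1$. So $c_1$ is not real, and the last assertion follows from the analytic Fredholm theorem. Since $\mathcal N(\bar c,K)=\mathcal N(c,K)^*$, we may take $\im c_1>0$.
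\end{proof}

\subsection{Construction of a growing mode}
Fix $K$ and $c_1$ as in Lemma \ref{lem-fold}, and impose \eqref{bc} on $-\Delta$. By Lemma \ref{lem-limit} and the compactness of $(-\Delta)^{-1}$, the operators
$$\big(\mathcal J(c)+\omega^2-k^2\big)(-\Delta)^{-1}$$
converge in norm to $\mathcal J_0(c)(-\Delta)^{-1}$ as $(\ep,I)\to(0,0)$. The convergence is locally uniform in $\im c>0$, by Vitali's theorem. We apply Lemma \ref{lem-persist} along arbitrary sequences. For all small $\ep$ and $|I|$, we get a number $c$ close to $c_1$ and a nonzero $(\phi,\vA)\in H^2$ that satisfies \eqref{bc} and
$$(-\Delta+k^2-\omega^2)(\phi,\vA)=(\rho,\vj).$$
Restore the factor $e^{ikz}$. The function $\nabla\cdot\vA-i\omega\phi$ vanishes on the wall. It is annihilated by $-\Delta+k^2-\omega^2$, because $\nabla\cdot\vj=i\omega\rho$. Since $k$ and $\omega$ are small, it is zero. Therefore $\vE=-\nabla\phi+i\omega\vA$ and $\vB=\nabla\times\vA$ solve the Maxwell equations with the perfect conductor conditions.

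Together with $f[\phi,\vA]$ they form a growing mode, with $\im\omega\ge\frac12\ep K\im c_1$. It is nonzero: if $\vE=\vB=0$, then $f=0$, so $\rho=0$ and $\vj=0$, and then $(\phi,\vA)=0$. Complex conjugation sends $(m,k,\omega)$ to $(-m,-k,-\bar\omega)$ and supplies the other sign of $m$. This completes the proof of Theorem \ref{main}. \qed

\section{Nonlinear confinement}
We prove Theorem \ref{nonlin}. Constants $C$ may now depend on the equilibrium, while exponents $d,d_1,d_2$ are absolute. We write $\langle T\rangle=1+T$. The passage from polynomial linear bounds to a polynomial lifespan is in the spirit of \cite{HNR}.

\subsection{Two preliminary bounds}
Let $\mathcal F_t$ be the equilibrium flow. By Lemma \ref{lem-aa}, the period $t_0=2\pi\ep/\cH_J$ is a smooth invariant function near $\overline\Sigma$. So are the increments $t_0\D_p\cH$ and $t_0\D_{p_z}\cH$ of $\theta$ and $z$ over one period. For any integer $n$, the map $\mathcal F_t$ is $\mathcal F_{t-nt_0}$ followed by the screw motion through $n$ times these increments. Choosing $n$ locally so that $t-nt_0$ is bounded, we get
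\begin{equation}\label{flow}
|\nabla^l\mathcal F_{\pm t}|\le C\langle t\rangle^l\quad\text{near }\overline\Sigma,\qquad1\le l\le6 .
\end{equation}

We also use the averaging lemma of DiPerna and Lions \cite{DiL}, after the change of variables $v\mapsto\hat v$. Suppose that $g,g_0,g_1\in L^2(\RR\times\RR^3\times\RR^3)$ are supported in a fixed ball in $v$, and that $(\D_t+\hat v\cdot\nabla_x)g=g_0+\nabla_v\cdot g_1$. Then for smooth $\zeta(v)$,
\begin{equation}\label{avg}
\Big\|\int g\,\zeta\,dv\Big\|_{H^{1/4}(\RR^4)}\le C(\|g\|_{L^2}+\|g_0\|_{L^2}+\|g_1\|_{L^2}).
\end{equation}

\subsection{Proof of Theorem \ref{nonlin}}
With ${\bf F}=\vE+\hat v\times\vB$, the perturbation satisfies \eqref{M} and
\begin{equation}\label{nl}
(\D_t+\oD+q{\bf F}\cdot\nabla_v)f=-q{\bf F}\cdot\nabla_v\mu .
\end{equation}
Let $\Omega'$ be a cylindrical shell that contains a neighborhood of the projection of $\Sigma$ and stays away from the walls. Interior div-curl estimates and the Gauss laws give
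\begin{equation}\label{interior}
\|(\vE,\vB)\|_{H^5(\Omega')}\le C\sum_{l\le5}\|\cM^l(\vE,\vB)\|_{L^2}+C\|\rho\|_{H^4}.
\end{equation}
As long as $f$ is supported in $\Sigma$, the current vanishes near the walls, so $(\vj,0)$ lies in the domain of $\cM^5$. Hence
\begin{equation}\label{maxw}
\sum_{l\le5}\|\cM^l(\vE,\vB)(t)\|_{L^2}\le\delta+C\int_0^t\|\vj\|_{H^5}\,dt' .
\end{equation}
Note that $H^5(\RR^6)\subset C^1$. The usual iteration, which solves \eqref{nl} and \eqref{M} in turn, is therefore bounded in $\|\cdot\|_5$ and contracts in $\cX$ for a short time. It yields a unique solution. This solution continues as long as $\|\vu\|_5$ is bounded and the support of $f$ keeps away from $\D\Sigma$.

Let $T\le\delta^{-\alpha_0}$ and put
$$X_5=\sup_{[0,T]}\|\vu\|_5,\qquad X_0=\sup_{[0,T]}\|\vu\|_{\cX}\le CX_5 .$$
We make the bootstrap assumption $X_5\le\delta^{1/2}$. Along the true paths $|\dot e|+|\dot s|\le CX_5$. So if $\alpha_0<1/2$ and $\delta$ is small, the support of $\mu+f$ keeps away from $\D\Sigma$.

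{\it The density.} The function $\tilde f=f\circ\mathcal F_t$ is transported by the divergence-free pullback of $q{\bf F}\cdot\nabla_v$, with source $-q({\bf F}\cdot\nabla_v\mu)\circ\mathcal F_t$. By \eqref{flow}, both have $H^5$ norm at most $C\langle T\rangle^d\|(\vE,\vB)\|_{H^5(\Omega')}$ near $\Sigma$. Choose $\alpha_0$ so small that $\langle T\rangle^{d+1}X_5\le1$. The $H^5$ energy estimate for $\tilde f$, together with \eqref{flow}, gives
\begin{equation}\label{dens}
\sup_{[0,T]}\|f\|_{H^5}\le C\langle T\rangle^{d_1}\Big(\delta+\sup_{[0,T]}\|(\vE,\vB)\|_{H^5(\Omega')}\Big).
\end{equation}

{\it The sources.} Let $g$ be an $x$-derivative of $f$ of order at most five. Then $(\D_t+\hat v\cdot\nabla_x)g=\nabla_v\cdot g_1$ with $\|g_1(t)\|_{L^2}\le CX_5$. Extend $g$ beyond $[0,T]$ by free transport, cut it off in time, and apply \eqref{avg}. This gives $\|\vj\|_{L^2(0,T;H^{21/4})}\le C\langle T\rangle^{1/2}X_5$. By interpolation with $L^2$,
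$$\int_0^T\|\vj\|_{H^5}\,dt+\sup_{[0,T]}\|\rho\|_{H^4}\le C\langle T\rangle X_5^{20/21}X_0^{1/21}.$$
We combine this with \eqref{interior}, \eqref{maxw} and \eqref{dens}. Young's inequality then gives
$$X_5\le C\langle T\rangle^{d_2}(\delta+X_0).$$

{\it The low norm.} We have $\|{\bf F}\cdot\nabla_vf\|_{L^2}\le CX_5^2$. So Duhamel's formula and Theorem \ref{main}(i) give $X_0\le C\langle T\rangle^5(\delta+X_5^2)$. Therefore
$$X_5\le C\langle T\rangle^{d_2+5}(\delta+X_5^2)\le2C\langle T\rangle^{d_2+5}\delta .$$
If $\alpha_0(d_2+5)<1/2$ and $\delta$ is small, the right side is at most $\frac12\delta^{1/2}$. This closes the bootstrap. \qed

\section{Examples}\label{sec-ex}
Let $\Theta(t)=e^{-1/t}$ for $t>0$, and $\Theta(t)=0$ otherwise. Let $\mathsf T(s)$ be any smooth function that is positive somewhere and equals a negative constant outside $[s_1,s_2]$. It prescribes the radial shape of the plasma. For arbitrary positive numbers $n_0$ and $\vartheta_\pm$, put
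$$F^\pm(e,s)=n_0\,\vartheta_\pm^{3}\,\Theta\big(\mathsf T(s)-\vartheta_\pm^2(e^2-M_\pm^2)\big).$$
Condition \eqref{P1} holds if $\eta$ is small. Condition \eqref{P2} holds because $F_s=-\mathsf T'F_e/(2e\vartheta_\pm^2)$. The substitution $v'=\vartheta_\pm v$ gives \eqref{P3}. The density is proportional to $n_0$, so it can be as large as we please.

In the new variable $\hat v=v'/\sqrt{\vartheta_\pm^2M_\pm^2+|v'|^2}$. Hence \eqref{diff} holds, with $l=1$, whenever $\vartheta_+M_+\ne\vartheta_-M_-$. In particular it holds when the ions are heavier than the electrons and have the same distribution of momenta. In a strong axial field every such plasma is unstable without a core current. It is stable, in the sense of Theorems \ref{main}(i) and \ref{nonlin}, when $I^*\le|I|\le1/\ep$.

\appendix
\section{Equilibria}
The densities \eqref{mu} solve the Vlasov equations and vanish near the wall. They are even in $v_r$ and $v_z$, so their current is azimuthal. The vacuum field is curl-free and tangent to the wall. Thus we need only solve
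$$-\Delta\varphi^0=\sum q\int F(e,s)\,dv,\qquad-\Delta(\psi^0e_\theta)=\sum q\int\hat v\,F(e,s)\,dv$$
with zero boundary values. Here $e=\gamma+q\varphi^0$ and $s=r^2+2\ep re_\theta\cdot(qv+\psi^0e_\theta)$. The current $I$ does not appear.

The right sides are smooth functions of $\ep\in\RR$ and of $(\varphi^0,\psi^0e_\theta)$ near zero, in the space of radial functions and azimuthal fields of class $C^{2,1/2}(\overline\DD)$. At $\ep=0$ the zero pair is a solution, by \eqref{P3} and isotropy. The linearization there is
$$\operatorname{diag}\Big(-\Delta+\sum\int|F_e|\,dv,\ -\Delta\Big),$$
which is invertible. The implicit function theorem gives a solution for small $|\ep|$, smooth in $\ep$ and vanishing at $\ep=0$. Elliptic regularity, applied to each of its $\ep$-derivatives, shows that it is smooth in $(x,\ep)$. The argument is the same for the annulus and the disk.

\begin{thebibliography}{99}

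\bibitem{An} {\sc T. M. Antonsen, Jr.,} {\em Stability of bound eigenmode solutions for the collisionless universal instability.} Phys. Rev. Lett. 41 (1978), 33--36.

\bibitem{DiL} {\sc R. J. DiPerna and P.-L. Lions,} {\em Global weak solutions of Vlasov-Maxwell systems.} Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{GOS} {\sc A. A. Galeev, V. N. Oraevskii and R. Z. Sagdeev,} {\em ``Universal'' instability of an inhomogeneous plasma in a magnetic field.} Soviet Phys. JETP 17 (1963), 615--620.

\bibitem{Guo} {\sc Y. Guo,} {\em Stable magnetic equilibria in a symmetric collisionless plasma.} Comm. Math. Phys. 200 (1999), 211--247.

\bibitem{HNR} {\sc D. Han-Kwan, T. T. Nguyen and F. Rousset,} {\em Long time estimates for the Vlasov-Maxwell system in the non-relativistic limit.} Comm. Math. Phys. 363 (2018), 389--434.

\bibitem{He} {\sc P. Helander,} {\em Microinstability of magnetically confined electron-positron plasmas.} Phys. Rev. Lett. 113 (2014), 135003.

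\bibitem{HZ} {\sc J. Holmer and K. Z. Zhang,} {\em Split Hamiltonian structure for Vlasov-Maxwell equations and cylindrical pinch equilibria.} arXiv:2611.29164.

\bibitem{Ho} {\sc L. H\"ormander,} {\em The Analysis of Linear Partial Differential Operators I.} Springer, 1983.

\bibitem{JSW} {\sc J. W. Jang, R. M. Strain and T. K. Wong,} {\em Magnetic confinement for the 2D axisymmetric relativistic Vlasov-Maxwell system in an annulus.} arXiv:2111.04583.

\bibitem{KW} {\sc P. Knopf and J. Weber,} {\em On the two and one-half dimensional Vlasov-Poisson system with an external magnetic field: global well-posedness and stability of confined steady states.} arXiv:2104.14179.

\bibitem{KR} {\sc N. A. Krall and M. N. Rosenbluth,} {\em Universal instability in complex field geometries.} Phys. Fluids 8 (1965), 1488--1503.

\bibitem{LAD} {\sc M. Landreman, T. M. Antonsen, Jr. and W. Dorland,} {\em Universal instability for wavelengths below the ion Larmor scale.} Phys. Rev. Lett. 114 (2015), 095003.

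\bibitem{LeS} {\sc H. R. Lewis and K. R. Symon,} {\em Linearized analysis of inhomogeneous plasma equilibria: general theory.} J. Math. Phys. 20 (1979), 413--436.

\bibitem{Lin} {\sc Z. Lin,} {\em Linear instability of Vlasov-Maxwell systems revisited: a Hamiltonian approach.} arXiv:2107.12441.

\bibitem{LS1} {\sc Z. Lin and W. A. Strauss,} {\em Linear stability and instability of relativistic Vlasov-Maxwell systems.} Comm. Pure Appl. Math. 60 (2007), 724--787.

\bibitem{LS2} {\sc Z. Lin and W. A. Strauss,} {\em Nonlinear stability and instability of relativistic Vlasov-Maxwell systems.} Comm. Pure Appl. Math. 60 (2007), 789--837.

\bibitem{LS3} {\sc Z. Lin and W. A. Strauss,} {\em A sharp stability criterion for the Vlasov-Maxwell system.} Invent. Math. 173 (2008), 497--546.

\bibitem{MP} {\sc P. J. Morrison and D. Pfirsch,} {\em Free-energy expressions for Vlasov equilibria.} Phys. Rev. A 40 (1989), 3898--3910.

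\bibitem{NNS} {\sc T. T. Nguyen, T. V. Nguyen and W. A. Strauss,} {\em Global magnetic confinement for the 1.5D Vlasov-Maxwell system.} Kinet. Relat. Models 8 (2015), 153--168.

\bibitem{NS1} {\sc T. Nguyen and W. A. Strauss,} {\em Stability analysis of collisionless plasmas with specularly reflecting boundary.} SIAM J. Math. Anal. 45 (2013), 777--808; arXiv:1112.4504.

\bibitem{NS2} {\sc T. T. Nguyen and W. A. Strauss,} {\em Linear stability analysis of a hot plasma in a solid torus.} Arch. Ration. Mech. Anal. 211 (2014), 619--672.

\bibitem{Pr} {\sc J. Pr\"uss,} {\em On the spectrum of $C_0$-semigroups.} Trans. Amer. Math. Soc. 284 (1984), 847--857.

\bibitem{RM} {\sc D. W. Ross and S. M. Mahajan,} {\em Are drift-wave eigenmodes unstable?} Phys. Rev. Lett. 40 (1978), 324--327.

\bibitem{Su} {\sc B. R. Suydam,} {\em Stability of a linear pinch.} Proc. Second U.N. Conf. on the Peaceful Uses of Atomic Energy, vol. 31 (1958), 157--159.

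\bibitem{We} {\sc J. Weber,} {\em Confined steady states of a relativistic Vlasov-Maxwell plasma in a long cylinder.} arXiv:2002.02323.

\bibitem{Zh} {\sc K. Z. Zhang,} {\em Linear stability analysis of the relativistic Vlasov-Maxwell system in an axisymmetric domain.} arXiv:1808.02598.

\end{thebibliography}
\end{document}
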